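# Asymptotically sharp lower bounds for k-regular embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagojević, Cohen, Lück and Ziegler proved that a complex $k$-regular embedding $\mathbb C^d\to\mathbb C^N$ requires $N\ge d(k-\alpha_p(k))+\alpha_p(k)$ when $d$ is a power of an odd prime $p$. We prove this bound for every $d$ and every prime, up to an error $O_k(\log d)$, together with its real analogue. For every prime power $k$, the least $N$ is therefore $(k-1)d+O_k(\log d)$. We also prove the complex bound without an error term for a larger class of dimensions, which gives new exact values. Finally, we show that the real bound without an error term is false in infinitely many dimensions.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $k\ge2$. A continuous map $\mathbb K^d\to\mathbb K^N$ is *$k$-regular* if it sends any $k$ distinct points to $\mathbb K$-linearly independent vectors. Let $N_{\mathbb K}(d,k)$ be the least $N$ for which such a map exists. Write $\alpha_p(k)$ for the sum of the base-$p$ digits of $k$.

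### Known results

Blagojević, Cohen, Lück and Ziegler [BCLZ, Theorems 5.2 and 5.3] proved, for odd primes $p$, that $N_{\mathbb C}(d,p)\ge d(p-1)+1$ for all $d$, and that

$$N_{\mathbb C}(d,k)\ge d(k-\alpha_p(k))+\alpha_p(k)\tag{1}$$

**when $d$ is a power of $p$**. The real analogue

$$N_{\mathbb R}(n,k)\ge n(k-\alpha_2(k))+\alpha_2(k)\tag{2}$$

is due to Cohen and Handel [CH] for $n=2$ and to Chisholm [Ch] for $n$ a power of $2$. It was claimed for all $n$ in [BLZ], but that proof is invalid. The corrected bound is due to Blagojević, Cohen, Crabb, Lück and Ziegler [BCCLZ, Theorem 6.16]. For $n=2^t+e$ with $0\le e<2^t$, it reads

$$N_{\mathbb R}(n,k)\ge (2^t-1)(k-\alpha_2(k))+e\bigl(\alpha_2(k)-(k\bmod 2)\bigr)+k.\tag{3}$$

This also gives complex bounds, since $2N_{\mathbb C}(d,k)\ge N_{\mathbb R}(2d,k)$.

Buczyński, Januszkiewicz, Jelisiejew and Michałek [BJJM, Theorems 1.2 and 1.3] proved the upper bounds

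$$N_{\mathbb K}(d,k)\le(d+1)(k-1),\qquad N_{\mathbb K}(d,k)\le d(k-1)+1\ \text{ if }k\le9\text{ or }d\le2.\tag{4}$$

They conjectured that $N_{\mathbb C}(d,k)=d(k-1)+1$ always.

### New results

**Theorem A.** *For each $k$ there is a constant $c_k$ such that, for every prime $p$ and all $d,n\ge2$,*

$$N_{\mathbb C}(d,k)\ge d(k-\alpha_p(k))-c_k\log d,\qquad N_{\mathbb R}(n,k)\ge n(k-\alpha_2(k))-c_k\log n.$$

*For $k=p^m$ one has, explicitly, $N_{\mathbb C}(d,k)\ge d(k-1)-15p^3m^2k\log_p(kd)$.*

Together with (4), this gives

$$\begin{aligned}
N_{\mathbb C}(d,k)&=(k-1)d+O_k(\log d)&&\text{for every prime power }k,\\
N_{\mathbb R}(n,k)&=(k-1)n+O_k(\log n)&&\text{for every power }k\text{ of }2.
\end{aligned}$$

The gain is in the leading term. For $d=2^t-1$ and $k=4,8,16$, the earlier bounds give $2d$, $6d$, $12d$ up to additive constants, whereas the true leading terms are $3d$, $7d$, $15d$. For $n=2^t-1$ and $k=2^m$, the bound (3) is $(n+1)k/2$, whereas the true leading term is $(k-1)n$.

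The second theorem contains (1) and has no error term.

**Theorem B.** *Let $p$ be any prime. Then (1) holds provided that*

$$p\nmid\binom{dp^j-1}{d-1}\quad\text{for all }j\ge1\text{ with }p^{j+1}\le k.$$

*In particular, (1) holds for all $k$ if the base-$p$ digits of $d-1=\sum\delta_ip^i$ satisfy $\delta_0\ge\delta_1\ge\cdots$. This includes all $d=cp^t$ with $1\le c\le p$ and $t\ge0$.*

With (4), this has the following consequences.

- $N_{\mathbb C}(2,k)=2k-1$ for every prime power $k$.
- $N_{\mathbb C}(d,9)=8d+1$ for the additional dimensions $d=2,5,6,14,15,18,\dots$.
- $N_{\mathbb C}(d,k)\ge dk-O_d(\log k)$ for every fixed $d$, by taking a prime $p\ge d$.

The third theorem shows that the proof in [BLZ] cannot be repaired.

**Theorem C.** *If $n=2^t+2$ with $t\ge2$, then $N_{\mathbb R}(n,4)\le3n$. Hence (2), which would give $3n+1$, fails for infinitely many $n$.*

We do not decide whether (1) holds exactly for all $d$, and we do not settle the conjecture of [BJJM].

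### Method

For general $d$, the relevant Chern numbers are products of binomial coefficients divisible by $p$, so mod $p$ cohomology does not detect them. Their $p$-adic valuation, however, is only $O_k(\log d)$. We detect them in Morava $E$-theory, using Drinfeld's ring of level structures [Dr].

The idea of trading powers of $p$ for a few dimensions comes from the work of Astey [As] and Davis [Da] on products of two projective spaces. That setting corresponds to $p=2$, $k=4$ here. We need groups of arbitrary rank. The nested configurations we use are a variant of those of Hung [Hu] and Karasev [Ka].

## 2. A Borsuk–Ulam theorem implying Theorem A

Let $\mathrm{Conf}_\ell$ be the space of ordered $\ell$-tuples of distinct points of $\mathbb C^d$, and let $S(V)$ be the unit sphere of $V$. Let $C_p$ be the cyclic group of order $p$, and let $\chi$ be a nontrivial character of it.

**Theorem 1.** *Let $Z$ be a unitary representation of $C_p$ with no nonzero fixed vector, of dimension $a$ with $d\le a\le(p-1)d$. Suppose that*

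$$\Phi:\mathrm{Conf}_\ell\times S(Z^\ell)\to\mathbb C^M\setminus\{0\}$$

*is continuous, is invariant under simultaneous permutation of the $\ell$ indices, and satisfies $\Phi(z,gw)=\chi(g)\Phi(z,w)$ for $g\in C_p$. Then*

$$M\ge a\ell+d(\ell-\alpha_p(\ell))-O_{p,\ell}(\log 2d).$$

*If $\ell=p^{h-1}$, the error is at most $15p^4h^2\ell\log_p(p\ell d)$.*

**Proof of Theorem A from Theorem 1.** If $p>k$, the complex bound is trivial. Otherwise put $\ell=\lfloor k/p\rfloor$ and $\zeta=e^{2\pi i/p}$. Let $Z$ be the space of functions $\mathbb F_p\to\mathbb C^d$ with sum zero, with $C_p$ acting by shifts. Thus $a=(p-1)d$.

Let $\rho(z)$ be one third of the least distance between the points of $z$, with $\rho=1$ if $\ell=1$. Given a $k$-regular map $f:\mathbb C^d\to\mathbb C^N$, set

$$\Phi(z,w)=\sum_{b=1}^{\ell}\sum_{c\in\mathbb F_p}\zeta^c f\bigl(z_b+\rho(z)w_b(c)\bigr).$$

This map has the required symmetries. Points with different indices $b$ are distinct. Some $w_b$ is nonzero, hence nonconstant. After collecting equal points, the coefficients belonging to this $b$ are sums over nonempty proper subsets of the $p$-th roots of unity. Such sums are nonzero. At most $k$ points occur, so $\Phi\ne0$.

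The complex assertions follow, because $a\ell+d(\ell-\alpha_p(\ell))=d(k-\alpha_p(k))$.

In the real case take $p=2$ and restrict $f$ to $\mathbb C^{\lfloor n/2\rfloor}\subset\mathbb R^n$. The coefficients $\zeta^c$ are real, so again $\Phi\neq0$. Now view $\mathbb R^N$ inside $\mathbb C^{\lceil N/2\rceil}$. ∎

**Skew embeddings.** If $f$ is a complex $\ell$-skew embedding in the sense of [BCLZ], then $\Phi(z,w)=\sum_b df_{z_b}(w_b)$ has no zero. Theorem 1 with $Z=\mathbb C^d\otimes\chi$ gives

$$N\ge d(2\ell-\alpha_p(\ell))-O_{p,\ell}(\log 2d).$$

This extends the leading term of [BCLZ, Theorem 6.3] from $d=p^t$ to all $d$.

Sections 3–5 prove Theorem 1.

## 3. Morava E-theory

Let $A=(C_p)^h$. Let $E$ be the $2$-periodic Landweber exact theory with $E^0=\mathbb Z_p[[u_1,\dots,u_{h-1}]]$ whose $p$-typical formal group law $F$ satisfies

$$[p](X)=pX+_Fu_1X^p+_F\cdots+_Fu_{h-1}X^{p^{h-1}}+_FX^{p^h}.$$

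We use the following standard facts; see [Ra, Appendix A2] and [HKR, §5].

- Complex representations $V$ have Thom classes and multiplicative Euler classes $e(V)\in R:=E^0(BA)$. For characters, $x_\psi:=e(\psi)$ satisfies $x_{\psi\psi'}=x_\psi+_Fx_{\psi'}$.
- $E^*(BA)$ is even, and $R=E^0[[x_1,\dots,x_h]]/([p](x_1),\dots,[p](x_h))$, where the $x_i$ belong to a basis of characters. This ring is finite and free over $E^0$.
- If $\tilde c\in\mathbb Z_p$ is the Teichmüller lift of $c\in\mathbb F_p^\times$, then $[\tilde c](X)=\tilde cX$. Hence $x_{\psi^c}=\tilde cx_\psi$.

Put $\epsilon=\prod_{\psi\ne1}x_\psi$ and $D=R/\mathrm{Ann}(\epsilon)$. This is Drinfeld's ring. We recall the proof of the properties we need.

**Lemma 2.** *The ring $D$ is a complete regular local ring of dimension $h$, with maximal ideal $\mathfrak m=(x_1,\dots,x_h)$. In $D$, the element $p$ is a unit times $\epsilon$.*

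*Proof.* Over the fraction field of $E^0$, the group scheme $F[p]$ is étale, and geometrically isomorphic to $(\mathbb Z/p)^h$. So $R$ is reduced. A basis of the geometric $p$-torsion gives a point of $\operatorname{Spec}R$ at which $\epsilon\ne0$.

Thus $D\cong\epsilon R$ is a nonzero finite torsion-free $E^0$-module, and $\dim D=h$. Since $R$ is reduced, $\epsilon$ is a nonzerodivisor in $D$.

Each difference $x_\psi-x_{\psi'}$ is a unit times $x_{\psi/\psi'}$, and so is a nonzerodivisor for $\psi\ne\psi'$. The $p^h$ elements $x_\psi$ are roots of $[p](X)$. Weierstrass preparation therefore gives

$$[p](X)=\text{unit}\cdot\prod_\psi(X-x_\psi)\quad\text{in }D[[X]].$$

Comparing linear coefficients proves the last assertion. Modulo $(x_1,\dots,x_h)$, the series $[p](X)$ is divisible by $X^{p^h}$, so $p,u_1,\dots,u_{h-1}$ vanish successively. Hence the $h$ elements $x_i$ generate $\mathfrak m$. ∎

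In particular, $D$ is a domain and $\mathrm{gr}_{\mathfrak m}D=\mathbb F_p[x_1,\dots,x_h]$. Up to a scalar, the initial form of $p$ is

$$\Delta=\text{the product of all nonzero linear forms over }\mathbb F_p,\qquad\deg\Delta=p^h-1.$$

**Lemma 3.** *Suppose that the Euler classes of the representations $V_1,\dots,V_h$ generate an $\mathfrak m$-primary ideal of $D$. If there is an $A$-map from $\mathcal S=\prod_iS(V_i)$ to $U\setminus\{0\}$, for a complex representation $U$, then*

$$p^{h-1}e(U)\in(e(V_1),\dots,e(V_h))D.$$

*Proof.* The map gives a nowhere zero section. So $e(U)$ maps to zero in the Borel cohomology $E^0_A(\mathcal S)$.

Write $\Sigma S(V_i)_+$ as the mapping cone of $S^0\to S^{V_i}$. It contains $S^{V_i}$, with quotient $S^1$. Smashing these two-step filtrations gives a filtration of $\Sigma^h\mathcal S_+$ with quotients

$$\bigvee_{|I|=t}\Sigma^{h-t}S^{\bigoplus_{i\in I}V_i},\qquad0\le t\le h.$$

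We obtain a spectral sequence of $R$-modules converging to $E_A^*(\mathcal S)$. By the Thom isomorphism, its first page is the Koszul complex of the elements $e(V_i)$ over $R$, repeated periodically. Let $H_t$ denote the Koszul homology.

The edge map $H_0=R/(e(V_1),\dots,e(V_h))\to E_A^0(\mathcal S)$ is the natural map. Its kernel is filtered by the images of the differentials $d_2,\dots,d_h$. These images are subquotients of $H_2,\dots,H_h$.

Multiplication by $\epsilon$ factors as $R\to D\to R$. The $e(V_i)$ form a regular sequence in $D$, so $\epsilon H_t=0$ for $t>0$. Thus $\epsilon^{h-1}$ kills the kernel of the edge map. Now pass to $D$ and apply Lemma 2. ∎

## 4. From Φ to an ideal membership

Write $\ell=\sum_{s=1}^{\alpha}p^{m_s}$, where $\alpha=\alpha_p(\ell)$. Put

$$A_s=\mathbb F_p^{m_s},\qquad A=C_p\times\prod_sA_s,\qquad h=1+\sum_sm_s.$$

Throughout, $(s,j)$ ranges over the $h-1$ pairs with $1\le j\le m_s$. Set $\omega_j=(p-1)p^{j-1}$, so that $\sum_{s,j}\omega_j=\ell-\alpha$.

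Let $\psi_{s,j}$ be the $j$-th coordinate character of $A_s$, and let $B_{s,j}=\langle\psi_{s,1},\dots,\psi_{s,j}\rangle$. Define $T=x_\chi$, $f_{s,0}(X)=X$, and

$$f_{s,j}(X)=\prod_{\psi\in B_{s,j}}(X+_Fx_\psi),\qquad W_{s,j}=f_{s,j-1}(x_{\psi_{s,j}})^{p-1}.$$

We have $f_{s,j}(\tilde cX)=\tilde cf_{s,j}(X)$, because $\tilde c$ is an automorphism of $F$ that permutes the $x_\psi$, and $\tilde c^{p^j}=\tilde c$.

The initial form $\overline W_{s,j}$ has degree $\omega_j$. It involves only $x_{\psi_{s,1}},\dots,x_{\psi_{s,j}}$ and is monic in the last of these. Hence $T$ and the $\overline W_{s,j}$ form a homogeneous system of parameters of $\mathrm{gr}\,D$.

**Lemma 4.** *There is a unit $u_{s,j}\in D[[Y]]$ such that*

$$f_{s,j}=u_{s,j}(f_{s,j-1})\cdot\bigl(f_{s,j-1}^{\,p}-W_{s,j}f_{s,j-1}\bigr).$$

*Proof.* Suppose that $g\in D[[X]]$ is invariant under the translations $X\mapsto X+_Fx_\psi$ for $\psi\in B_{s,j-1}$. Then $g-g(0)$ vanishes at these $x_\psi$, so it is divisible by $f_{s,j-1}$. The quotient is again invariant. By iteration, $g$ is a power series in $f_{s,j-1}$.

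In particular $f_{s,j}=\phi(f_{s,j-1})$ for some $\phi\in D[[Y]]$. Since $f_{s,j}\equiv X^{p^j}$ modulo $\mathfrak m$, we have $\phi\equiv Y^p$. The series $\phi$ has the $p$ distinct roots $0$ and $\tilde cf_{s,j-1}(x_{\psi_{s,j}})$. Apply Weierstrass preparation. ∎

**Lemma 5.** *There is a continuous $C_p$-equivariant map $g:(\mathbb C^d)^p\to\{t\in\mathbb R^p:\sum t_c=0\}$ such that $g(y)=0$ only if the entries of $y$ are all equal or pairwise distinct.*

*Proof.* The group $C_p$ acts freely on the partitions of $\mathbb F_p$ other than the finest and the coarsest. A chain of such partitions has at most $p-2$ members, and they lie in different orbits. So a generic equivariant map $\tau$ from these partitions to the $(p-1)$-dimensional target is linearly independent along every chain. Set $\tau=0$ on the two extreme partitions.

Let $\Pi_t(y)$ be the partition into components of the graph that joins $c$ and $c'$ when $|y_c-y_{c'}|<t$. Put

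$$g(y)=\int_0^\infty\tau(\Pi_t(y))\,dt.$$

This map is equivariant, and it is continuous by dominated convergence. If some but not all entries of $y$ coincide, then $g(y)$ is a positive combination along a nonempty chain, so it is nonzero. ∎

**Proposition 6.** *Suppose that $\Phi$ exists. Choose integers $1\le a_s\le a$ and $1\le d_{s,j}\le d$, and put $H(X)=\prod_sf_{s,m_s}(X)^{a_s}$. Then, in $D$,*

$$p^{2(h-1)}T^M\in\bigl(H(T),\ W_{s,j}^{d_{s,j}}\text{ for all }s,j\bigr).\tag{5}$$

*Proof.* Let $U_{s,j}$ be the space of functions $y:\mathbb F_p^{j-1}\times\mathbb F_p\to\mathbb C$ with $\sum_cy(b,c)=0$ for every $b$. The group $A_s$ acts on it by translation through its first $j$ coordinates. This representation is the sum of the characters in $B_{s,j}\setminus B_{s,j-1}$, so $e(U_{s,j})=\pm W_{s,j}$.

Choose subrepresentations $Z_s\subset Z$ of dimension $a_s$, and set

$$V_0=\bigoplus_s\mathrm{Map}(A_s,Z_s),\qquad V_{s,j}=U_{s,j}\otimes\mathbb C^{d_{s,j}},\qquad\mathcal S=S(V_0)\times\prod_{s,j}S(V_{s,j}).$$

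The factor $C_p$ of $A$ acts only on the spaces $Z_s$. Up to units, the Euler classes are $H(T)$ and $W_{s,j}^{d_{s,j}}$. The initial form of $H(T)$ is monic in $T$, so these classes generate an $\mathfrak m$-primary ideal.

We cut out a set of nested configurations by equivariant equations, as in the constraint method [BFZ]. For a point $(w,(y_{s,j}))\in\mathcal S$, consider the functions

$$(b,c)\mapsto g\bigl(y_{s,j}(b,\cdot)\bigr)_c,\qquad b\mapsto\|y_{s,j}(b,\cdot)\|^2-p^{1-j}.$$

The first lies in $U_{s,j}$. The second has sum zero on $\mathbb F_p^{j-1}$, so it lies in $\bigoplus_{i<j}U_{s,i}$. Together they define an $A$-map

$$\Gamma:\mathcal S\to U:=\bigoplus_{s,j}\bigoplus_{i\le j}U_{s,i}.$$

Only nontrivial characters occur in $U$, each at most $h-1$ times. Hence $e(U)$ divides $p^{h-1}$ in $D$.

On the compact set $\mathcal S_0=\Gamma^{-1}(0)$, each tuple $y_{s,j}(b,\cdot)$ is nonzero and has sum zero. By Lemma 5, its entries are pairwise distinct. Fix distinct points $o_s\in\mathbb C^d$. For small $\eta>0$, uniformly on $\mathcal S_0$, the $\ell$ points

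$$z_{s,b}=o_s+\sum_{j=1}^{m_s}\eta^jy_{s,j}(b_1,\dots,b_j),\qquad b\in A_s,$$

are therefore distinct.

The group $A_s$ permutes the pairs $(z_{s,b},w_s(b))$. So evaluating $\Phi$ on these pairs gives a nowhere zero $A$-map $\mathcal S_0\to\chi^{\oplus M}$. Extend it to an $A$-map $\mathcal S\to\chi^{\oplus M}$ by Tietze's theorem and averaging. Together with $\Gamma$, this gives a nowhere zero $A$-map $\mathcal S\to U\oplus\chi^{\oplus M}$. Lemma 3 now yields (5). ∎

## 5. Proof of Theorem 1

We choose the exponents in (5) so that one term of an explicit expansion has strictly smaller $\mathfrak m$-adic order than all the others.

Let $v_p$ be the $p$-adic valuation. For $b\in\mathbb Z$ and $i\ge0$, put $\beta(b,i)=\binom{b+i-1}{i}$, the coefficient of $Y^i$ in $(1-Y)^{-b}$.

**Lemma 7.** *Let $q$ be a power of $p$. Let $b\ge1$ and $i\ge0$ satisfy $v_p(b)=v_p(q)$ and $q\mid i$. If $\sigma,t$ are integers with $|\sigma|+|t|<q$ and $i+t\ge0$, then*

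$$v_p\beta(b+\sigma,i+t)\ge v_p\beta(b,i).$$

*The inequality is strict if $\sigma=0$ and $t\ne0$.*

*Proof.* By Kummer's theorem, $v_p\beta(b,i)$ is the number of powers $P>1$ of $p$ at which there is a carry, meaning that $((b-1)\bmod P)+(i\bmod P)\ge P$.

There is no carry at $P\le q$. Suppose there is one at $P>q$. The residues $b_P,i_P$ of $b,i$ modulo $P$ are multiples of $q$, and $b_P\ne0$. The carry thus says that $b_P+i_P\ge P+q$. In particular, both residues lie in $[q,P-q]$.

The residues of $b+\sigma-1$ and $i+t$ are therefore $b_P+\sigma-1$ and $i_P+t$. Their sum is at least $P$, so the carry persists.

If $\sigma=0$ and $t\ne0$, there is an additional carry at $P=q$. ∎

### Step 1. Choice of parameters

Put

$$L=\lfloor\log_p(p\ell d)\rfloor,\qquad K=(h-1)(L+2),\qquad
r=\begin{cases}K+1&\text{if }\alpha=1,\\ p^{h-1}(K+1)&\text{if }\alpha>1,\end{cases}\qquad r_0=p\ell r.$$

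Let $Q$ be the least power of $p$ with $Q\ge3(r_0+\ell r)$, and let $\delta=p^2(\alpha+h-1)Q$. Then $\delta=O_{p,\ell}(\log2d)$. If $\alpha=1$, the inequalities $Q\le5p^2\ell r$ and $r\le3hL$ give $\delta\le15p^4h^2\ell L$.

We may assume that $d\ge r$ and that $p^{m_s}a\ge Q$ for all $s$. For fixed $p$ and $\ell$, this excludes only finitely many $d$. If $\alpha=1$ and the assumption fails, then $(a+d)\ell\le2Q\le\delta$, so the explicit bound is trivial.

Make the following choices.

- Let $a_s$ be the largest integer in $[1,a]$ with $v_p(a_s)=v_p(Q)-m_s$.
- Let $i^*_{s,j}$ be the largest multiple of $p^{2-j}Q$ in $[0,d-r]$.
- Let $d_{s,j}=i^*_{s,j}+r$.

Define $a^*_{s,m_s}=a_s$ and $a^*_{s,j-1}=pa^*_{s,j}+(p-1)i^*_{s,j}$. By descending induction,

$$v_p(a^*_{s,j})=v_p(Q)-j.\tag{6}$$

Put

$$M^*=\sum_sa^*_{s,0}=\sum_sp^{m_s}a_s+\sum_{s,j}\omega_ji^*_{s,j}.$$

We have $p^{m_s}(a-a_s)<2Q$ and $\omega_j(d-r-i^*_{s,j})<p^2Q$. Also $r_0+\ell r\le Q$. Hence

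$$M^*-r_0\ge a\ell+d(\ell-\alpha)-\delta.$$

It suffices to rule out $M\le M^*-r_0$. After adding zero coordinates to $\Phi$, we may assume that $M=M^*-r_0$.

Finally, let $\nu=\sum_{s,j}v_p\beta(a^*_{s,j},i^*_{s,j})$. Since $a^*_{s,j}+i^*_{s,j}\le M^*\le p\ell d$, Kummer's theorem bounds each summand by $L$. Therefore

$$\nu+2(h-1)\le K.\tag{7}$$

### Step 2. Expansion of 1/H

Let $D'=D/(W_{s,j}^{d_{s,j}}\text{ for all }s,j)$. The $W_{s,j}$ are nilpotent in $D'$. By Lemma 4 and induction, each $f_{s,j}$ is invertible in the Laurent series ring $D'((X))$. Moreover, for every integer $b$,

$$f_{s,j}^{-b}=\sum_{0\le i<d_{s,j}}\ \sum_{l\ge0}\beta(b,i)\,\gamma_{s,j}(b,l)\,W_{s,j}^i\,f_{s,j-1}^{-(pb+(p-1)i-l)}.\tag{8}$$

Here $\gamma_{s,j}(b,l)\in D$ is the coefficient of $Y^l$ in $u_{s,j}(Y)^{-b}$. It is a unit when $l=0$.

A *path* $\pi$ is a family of integers $0\le i_{s,j}<d_{s,j}$ and $l_{s,j}\ge0$. It determines integers

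$$a_{s,m_s}=a_s,\qquad a_{s,j-1}=pa_{s,j}+(p-1)i_{s,j}-l_{s,j},\qquad a(\pi)=\sum_sa_{s,0}.$$

Put

$$\beta(\pi)=\prod_{s,j}\beta(a_{s,j},i_{s,j}),\qquad\gamma(\pi)=\prod_{s,j}\gamma_{s,j}(a_{s,j},l_{s,j}),\qquad W^\pi=\prod_{s,j}W_{s,j}^{i_{s,j}}.$$

Iterating (8) gives

$$H(X)^{-1}=\sum_\pi\beta(\pi)\gamma(\pi)W^\pi X^{-a(\pi)}.$$

Only finitely many paths have $a(\pi)$ above any given bound, so the sum converges.

Substitute $X=T$. This is allowed because $D'$ is complete and $T\in\mathfrak m$. By (5), the element $p^{2(h-1)}T^MH(T)^{-1}$ of $D'[1/T]$ comes from $D'$. So does the total contribution of the paths with $a(\pi)\le M$. Clearing denominators, we obtain for large $J$ the following membership in $D$:

$$p^{2(h-1)}\sum_{a(\pi)>M}\beta(\pi)\gamma(\pi)W^\pi T^{J+M-a(\pi)}\ \in\ \bigl(T^J,\ W_{s,j}^{d_{s,j}}\bigr).\tag{9}$$

### Step 3. One term dominates

Let $\pi^*$ be the path with $i_{s,j}=i^*_{s,j}$ and all $l_{s,j}=0$. It occurs in (9), since $a(\pi^*)=M^*$.

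For any path $\pi$ occurring in (9), put $t_{s,j}=i_{s,j}-i^*_{s,j}$, so that $t_{s,j}<r$. Then

$$-r_0<a(\pi)-M^*=\sum_{s,j}\omega_jt_{s,j}-\sum_{s,j}p^{j-1}l_{s,j}.$$

The positive terms on the right total at most $\ell r$. So every subsum has absolute value less than $r_0+\ell r\le Q/3$. Both $p^j(a_{s,j}-a^*_{s,j})$ and $\omega_jt_{s,j}$ are subsums, and $p^j\le2\omega_j$. Consequently

$$|a_{s,j}-a^*_{s,j}|+|t_{s,j}|<Q/p^j.$$

By (6), Lemma 7 applies to each factor of $\beta(\pi)$, with $q=Q/p^j$. It gives $v_p\beta(\pi)\ge\nu$.

This inequality is strict if $\pi\ne\pi^*$ and all $l_{s,j}$ vanish. Indeed, choose $s$ for which some $t_{s,j}\ne0$, and take the largest such $j$. Then $a_{s,j}=a^*_{s,j}$, which is the strict case of Lemma 7.

The summand of $\pi$ in (9) has $\mathfrak m$-adic order at least

$$(p^h-1)\,v_p\beta(\pi)+\sum_{s,j}p^{j-1}l_{s,j}+\Bigl(J+M-\sum_sp^{m_s}a_s\Bigr).$$

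Equality holds for $\pi^*$, because $\gamma(\pi^*)$ is a unit. Thus $\pi^*$ has strictly smaller order than every other path. Up to a nonzero scalar, the left side of (9) has initial form

$$\Delta^{\nu+2(h-1)}\,T^{J-r_0}\prod_{s,j}\overline W_{s,j}^{\,i^*_{s,j}}.$$

The initial forms of the generators of the ideal in (9) form a regular sequence. They therefore generate its ideal of initial forms [VV]. Also, $\mathrm{gr}\,D$ is free over the polynomial ring in $T$ and the $\overline W_{s,j}$, so we may cancel monomials in these parameters. Using (7), we conclude that

$$\Delta^K\in\bigl(T^{r_0},\ \overline W_{s,j}^{\,r}\bigr).\tag{10}$$

### Step 4. The contradiction

Let $\Delta_0$ be the product of the nonzero linear forms that do not involve $T$. As a polynomial in $T$, the form $\Delta^K$ has degree $K(p-1)p^{h-1}<r_0$ and leading coefficient $\pm\Delta_0^K$. So (10) implies that $\Delta_0^K$ lies in the ideal generated by the $\overline W_{s,j}^{\,r}$.

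If $\alpha>1$, this is impossible because $\deg\Delta_0^K<r$.

If $\alpha=1$, then $\Delta_0=\pm\prod_j\overline W_{1,j}$. The membership is then impossible because $K<r$ and the $\overline W_{1,j}$ form a regular sequence.

This proves Theorem 1, and hence Theorem A. ∎

## 6. Proof of Theorem B

In this section all (co)homology has coefficients in $\mathbb F_p$. Let $Y_k=\mathrm{Conf}_k/\mathfrak S_k$, and let $\xi_k$ be the rank $k$ complex permutation bundle over $Y_k$. Write $\bar c=c^{-1}$ for the inverse total Chern class.

A $k$-regular map embeds $\xi_k$ in a trivial bundle of rank $N$. So $\bar c_\lambda(\xi_k)\ne0$ implies $N\ge k+\lambda$. This is the criterion of [CH] and [BCLZ].

**Lemma 8.** *If $\bar c_\lambda(\xi_k)\ne0$ and $p\nmid\binom{k+\lambda+d-2}{d-1}$, then $\bar c_{p\lambda+(p-1)(d-1)}(\xi_{pk})\ne0$.*

*Proof.* Inserting $p$ configurations into small disjoint balls gives a map

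$$\mathrm{Conf}_p\times_{C_p}Y_k^p\to Y_{pk}.$$

The pullback of $\xi_{pk}$ is induced by the external sum of $p$ copies of $\xi_k$. It is also the pullback of the corresponding bundle $\xi'$ over $EC_p\times_{C_p}Y_k^p$.

Let $x\in H^2(BC_p)$ be the Euler class of $\chi$. Let $P$ be Steenrod's external $p$-th power on even-degree classes [SE, Chapter VII]. It is multiplicative, and it is additive modulo the ideal $I$ of transfers from $Y_k^p$. It sends the Euler class of a complex bundle to the Euler class of its equivariant $p$-fold external sum.

Apply this to $\xi_k\otimes\mathcal L$ over $Y_k\times\mathbb{CP}^\infty$, where $\mathcal L$ is the universal line bundle and $t=c_1(\mathcal L)$. On the diagonal of $(\mathbb{CP}^\infty)^p$, the class $P(t)$ becomes $t^p-x^{p-1}t$. Thus

$$\sum_ic_i(\xi')t^{pk-i}\equiv\sum_iP(c_i(\xi_k))\,(t^p-x^{p-1}t)^{k-i}\pmod I.$$

(The Stiefel–Whitney analogue of this formula appears in [Ka].) Inverting as Laurent series in $t^{-1}$ gives

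$$\sum_i\bar c_i(\xi')t^{-pk-i}\equiv\sum_iP(\bar c_i(\xi_k))\,(t^p-x^{p-1}t)^{-k-i}\pmod I.\tag{11}$$

By Cohen's theorem [Co], as recalled in [BCLZ, §5.4], we have $x^i\ne0$ in $H^*(\mathrm{Conf}_p/C_p)$ whenever $2i\le(2d-1)(p-1)$. For $p=2$ this is the cohomology of $\mathbb{RP}^{2d-1}$. So we can choose homogeneous homology classes $e$ of $\mathrm{Conf}_p/C_p$ and $z$ of $Y_k$ with

$$\langle x^{(p-1)(d-1)},e\rangle=1,\qquad\langle\bar c_\lambda(\xi_k),z\rangle=1.$$

They define a homology class $e\otimes z^{\otimes p}$ of $\mathrm{Conf}_p\times_{C_p}Y_k^p$. Its image in $EC_p\times_{C_p}Y_k^p$ pairs to zero with $I$, because the mod $p$ homology transfer from $BC_p$ to $EC_p$ vanishes. By the cochain definition of $P$,

$$\langle x^iP(u),e\otimes z^{\otimes p}\rangle=\langle x^i,e\rangle\langle u,z\rangle^p.$$

Pairing (11) with this class gives

$$\bigl\langle\bar c_{p\lambda+(p-1)(d-1)}(\xi'),\,e\otimes z^{\otimes p}\bigr\rangle=\beta(k+\lambda,d-1)\ne0.\qquad∎$$

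For $k=p^j$ and $\lambda=(d-1)(p^j-1)$, the binomial coefficient in Lemma 8 is $\binom{dp^j-1}{d-1}$. It equals $1$ for $j=0$. Under the hypothesis of Theorem B, induction from $\bar c_0(\xi_1)=1$ therefore gives

$$\bar c_{(d-1)(p^m-1)}(\xi_{p^m})\ne0\quad\text{whenever }p^m\le k.$$

Write $k$ as a sum of $\alpha_p(k)$ powers $p^{m_s}$. Placing configurations in disjoint balls gives a map $\prod_sY_{p^{m_s}}\to Y_k$, which pulls $\xi_k$ back to the external sum of the $\xi_{p^{m_s}}$. The pullback of $\bar c_{(d-1)(k-\alpha_p(k))}(\xi_k)$ has a nonzero Künneth component, namely the product of the classes above. This proves (1).

Finally, the $i$-th base-$p$ digit of $dp^j-1$ is $p-1$ for $i<j$, and is $\delta_{i-j}$ for $i\ge j$. If $\delta_0\ge\delta_1\ge\cdots$, this digit is at least $\delta_i$. Lucas's theorem then gives $p\nmid\binom{dp^j-1}{d-1}$. ∎

## 7. Proof of Theorem C

We use a local criterion. It is an instance of the limit method of [BJJM], and it is close to Norfolk's criterion for totally skew embeddings [No].

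**Lemma 9.** *Let $V,V'$ be finite-dimensional real vector spaces. Let $B:V\times V\to V'$ be symmetric bilinear, and let $C:V\to V'$ be a homogeneous cubic map. Assume that:*

1. *the linear map $\mathrm{Sym}^2V\to V'$ induced by $B$ kills no tensor of rank $1$ or $2$;*
2. *$C(v)\notin B(v,V)$ for all $v\ne0$.*

*Then $f(v)=(1,v,B(v,v)+C(v))$ is $4$-regular on some ball about $0$.*

*Proof.* Suppose not. Then there is a sequence of nonzero functionals $\mu_n=\sum_{i=1}^4c_{n,i}\,\mathrm{ev}_{x_{n,i}}$ on polynomials, with $x_{n,i}\to0$ and $\mu_n(f)=0$. By Lagrange interpolation, $\mu_n$ is nonzero on polynomials of degree at most $3$. Normalize these restrictions to have norm $1$, and pass to a subsequence along which they converge.

For linear forms $\lambda_1,\dots,\lambda_e$ with $e\ge4$, the functional $\mu_n$ kills

$$\lambda_5\cdots\lambda_e\prod_{i=1}^4\bigl(\lambda_i-\lambda_i(x_{n,i})\bigr).$$

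By induction on $e$, it follows that $\mu_n(\lambda_1\cdots\lambda_e)\to0$.

So the limit $\mu$ is nonzero, and its only possibly nonzero moment tensors are $M_2\in\mathrm{Sym}^2V$ and $M_3\in\mathrm{Sym}^3V$. Regarding $B$ and $C$ as linear maps on these spaces, we have $B(M_2)+C(M_3)=0$.

The bilinear form $(P,P')\mapsto\mu(PP')$ has rank at most $4$, since this holds for each $\mu_n$. Equivalently, the polynomial

$$G(\xi)=\mu(e^\xi)=\tfrac12M_2(\xi)+\tfrac16M_3(\xi),\qquad\xi\in V^*,$$

and its partial derivatives of all orders span a space of dimension at most $4$.

If $M_3=0$, this dimension is $2+\operatorname{rank}M_2$. That contradicts condition 1.

If $M_3\ne0$, the space contains polynomials of degrees $3,2,1,0$. So its leading forms in each degree span a line. The first partials of $M_3$ are therefore proportional, and $M_3=v^3$ for some $v\ne0$. The leading forms of degree $1$ are then the multiples of $v$.

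If $\partial$ is a directional derivative that kills $v$, then $\partial G=\frac12\partial M_2$ is a linear form, and hence a multiple of $v$. Thus $M_2=vw$ for some $w\in V$. This gives $C(v)=B(v,-w)$, contradicting condition 2. ∎

Let $g=2^{t-1}\ge2$. Let $V$ be the space of complex polynomials $v=\sum_{j=0}^gv_jz^j$, with the standard Hermitian product. Its real dimension is $n=2g+2$. Let $V'=\mathbb C[z]_{\le2g}\oplus\mathbb R$, which has real dimension $2n-1$. Put

$$B(v,w)=(v\cdot w,\ \mathrm{Re}\langle v,w\rangle),$$

where $v\cdot w$ is the product of polynomials.

A symmetric tensor of rank $1$ or $2$ is either semidefinite or the symmetric product of two nonzero vectors. The second component of $B$ detects the former, and the first component detects the latter. So condition 1 holds.

Define a real-linear map $\Lambda:V\to\mathbb C[z]_{\le2g}$ and a real cubic map $\Theta:V\to\mathbb C^2$ by

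$$\Lambda(v)=z^{g+1}v-v_gz^{2g+1}+\overline{v_g}\,z,\qquad\Theta(v)=\bigl(v_0|v_g|^2,\ v_1v_{g-1}\overline{v_g}\bigr).$$

Let $\Sigma=\{(v,w)\in V^2:|v|=1,\ \Lambda(v)=v\cdot w\}$. This set is compact, because $|v\cdot w|\ge\text{const}\cdot|v||w|$ with a positive constant. On $\Sigma$ we have

$$v\cdot(z^{g+1}-w)=z\,(v_gz^{2g}-\overline{v_g}).$$

The left side is nonzero, so $v_g\ne0$. Write $v_g=\rho\theta^{-g}$ with $\rho>0$ and $|\theta|=1$. Then $v(z)=\rho P(z/\theta)$, where $P=\sum P_jz^j$ is one of the finitely many monic divisors of degree $g$ of $z(z^{2g}-1)$. Consequently

$$\Theta(v)=\rho^3(P_0,\ P_1P_{g-1}).$$

This vector is nonzero. Indeed, suppose $P_0=0$. Then $P_1\ne0$, because the roots of $P$ are simple. Also $-P_{g-1}$ is a sum of $g-1$ roots of unity of order dividing $2g$. Since $2g$ is a power of $2$, there is a ring homomorphism $\mathbb Z[e^{\pi i/g}]\to\mathbb F_2$ that sends each of these roots to $1$. As $g-1$ is odd, $P_{g-1}\ne0$.

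Choose a real-linear functional $\lambda:\mathbb C^2\to\mathbb R$ that is nonzero on the finitely many vectors $(P_0,P_1P_{g-1})$. Then $\lambda(\Theta(v))\neq0$ on $\Sigma$. By compactness, we can scale $\lambda$ so that $|\lambda(\Theta(v))|>|\mathrm{Re}\langle v,w\rangle|$ on $\Sigma$. Set

$$C(v)=\bigl(|v|^2\Lambda(v),\ \lambda(\Theta(v))\bigr).$$

Suppose that $C(v)=B(v,w)$ with $|v|=1$. The first component gives $(v,w)\in\Sigma$, and the second then contradicts the choice of $\lambda$. By homogeneity, condition 2 holds.

Lemma 9 gives a $4$-regular map from an open $n$-ball to a real vector space of dimension $1+n+(2n-1)=3n$. The ball is homeomorphic to $\mathbb R^n$. ∎
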